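\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,tikz-cd,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cofib}{cofib}

\title{Localizations of complex cobordism and the dichotomy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
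We determine every Bousfield localization of the $p$-local complex cobordism spectrum $MU$. It is $MU$ itself, its $p$-completion, or its localization at a finite wedge of Morava $K$-theories. As a consequence, the dichotomy conjecture of Hovey and Palmieri holds for all $MU$-modules. The general conjecture is reduced to the case of $MU$-acyclic spectra, which we do not settle.

The proof applies the Hill--Hopkins--Ravenel norm to a cobordism class that is killed by a localization. Comparison with the Tate construction produces further classes that are killed, and eventually the unit of a ring spectrum $P(n)$. The same method shows that no nonzero localization of the sphere is a torsion spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorem}

Fix a prime $p$. All spectra in this paper are $p$-local. To each spectrum $E$, Bousfield \cite{Bou} associated a functor $L_E$ that discards exactly the spectra $X$ with $E\wedge X\simeq 0$. Ordering these functors by their acyclic spectra gives the Bousfield lattice.

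The familiar localizations fall into two groups, according to their effect on finite spectra. Localization at a Morava $K$-theory $K(n)$, or at a Johnson--Wilson theory $E(n)$, annihilates every finite spectrum of large type. Localization at $H\F_p$, at $MU$, or at an infinite wedge of Morava $K$-theories leaves the Moore spectrum $S^0/p$ unchanged. Using the nilpotence theorem, Hovey \cite{Hov} showed that every ring spectrum belongs to one of these groups. He predicted that there is no third possibility, and Hovey and Palmieri \cite{HP} made this one of their central conjectures on the Bousfield lattice.

\begin{conj}[Dichotomy Conjecture]\label{conj:dichotomy}
For every spectrum $E$, there is a nonzero finite spectrum that is either $E$-acyclic or $E$-local.
\end{conj}

The conjecture is known when $E\wedge H\F_p\neq0$, and when $E\wedge K(n)\neq0$ for infinitely many $n$ \cite{Hov}. The difficulty lies with spectra that these field spectra do not detect. A nonzero ring spectrum cannot escape all of them, but a nonzero $MU$-module can (Example~\ref{ex:strange}). For such a spectrum the nilpotence theorem gives no information.

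Dwyer and Palmieri \cite{DP} studied a parallel question for modules over a truncated polynomial algebra on countably many generators. They showed that the dual of the unit has the least nonzero Bousfield class. In that setting one can split off finitely many generators as a tensor factor. The generators $v_n$ of $MU_*$ cannot be separated in this way.

Write $\Loc(X)$ for the localizing subcategory generated by a spectrum $X$, and put $P(n)=BP/(p,v_1,\ldots,v_{n-1})$. Our main result is the following.

\begin{thmx}[Dichotomy for Cobordism, Theorem~\ref{thm:main}]\label{thm:A}
If $X$ is a spectrum with $[X,MU/p]_*\neq0$, then $P(n)\in\Loc(X)$ for some $n$. Consequently, for every localization functor $L$ on spectra, exactly one of the following holds:
\begin{enumerate}
\item $MU/p$ is $L$-local;
\item $P(n)$ is $L$-acyclic for some $n\geq1$.
\end{enumerate}
\end{thmx}

There is no finiteness or connectivity hypothesis on $X$. The functor $L$ need not be smashing, nor even of the form $L_E$.

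The method comes from the work of Duan, Li, and Shi \cite{DLS} on vanishing lines for Lubin--Tate theories. They start with a class that is killed in a Tate spectral sequence, apply the Hill--Hopkins--Ravenel norm \cite{HHR}, and conclude that the unit is killed. The multiplicative structure then disposes of everything else. We follow the same pattern with a different notion of being killed: a class is killed if it factors through an $L$-acyclic spectrum. The fixed points of the norm of an acyclic spectrum are again acyclic, so this notion is also preserved by the norm.

\subsection{Main results and outline of the paper}

Section~\ref{sec:prelim} fixes notation and records the results that we quote. We call a map \emph{negligible} if it factors through an acyclic spectrum.

In Section~\ref{sec:norm}, we show that the norm preserves negligible maps. The simplest consequence concerns the sphere, and it holds for all localizations.

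\begin{thmx}[Theorem~\ref{thm:heightzero}]\label{thm:B}
If $LS^0\neq0$, then the unit of $\pi_0LS^0$ has infinite order.
\end{thmx}

The proof lowers the exponent of $p$ one step at a time, as in the $p$-derivation arguments of Mathew--Naumann--Noel \cite{MNN} and Carmeli--Schlank--Yanovski \cite{CSY}. Here the $p$-derivation comes from the Burnside ring. The closest use of the norm that we know is due to Balderrama \cite{Bal}, who proved Kahn--Priddy theorems for smashing localizations.

In Section~\ref{sec:division}, we carry out a similar division for cobordism classes, with the $p$-series in place of $p$.

\begin{thmx}[Generation, Theorem~\ref{thm:generation}]\label{thm:C}
Let $K$ be a finite pointed CW complex and $L$ a localization functor. The kernel of
\[\widetilde{MU}{}^{\mathrm{even}}(K)\longrightarrow\widetilde{LMU}{}^{\mathrm{even}}(K)\]
is generated as an $MU_*$-module by classes of nonnegative cohomological degree.
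\end{thmx}

For $L=0$, this is the even part of Quillen's theorem on generators for complex cobordism \cite{Qui}, and our calculation follows his. Operations obtained by dividing by the $p$-series were later developed by Vishik \cite{Vis} under the name of symmetric operations. What we add is that such operations can be defined on the fixed points of the norm of an arbitrary spectrum. They therefore preserve the kernel above.

In Section~\ref{sec:vanishing}, we show that if $MU/p$ is not local, then $LMU$ is $K(i)$-acyclic for all large $i$. This step uses the chromatic Nullstellensatz of Burklund, Schlank, and Yuan \cite{BSY}. It provides negligible classes of the form $v_j^kz$. In Section~\ref{sec:unit}, we use Theorem~\ref{thm:C} to remove the factor $v_j^k$ and prove Theorem~\ref{thm:A}.

In Section~\ref{sec:classification}, we classify the localizations of $MU$. For a set $\Omega$ of nonnegative integers, let $L_\Omega$ denote localization at $\bigvee_{i\in\Omega}K(i)$.

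\begin{thmx}[Classification, Theorem~\ref{thm:classification}]\label{thm:D}
For every localization functor $L$, the spectrum $LMU$ is $MU$, $MU^\wedge_p$, or $L_\Omega MU$ for a finite set $\Omega$. In the last case, $L$ agrees with $L_\Omega$ on all $MU$-modules.
\end{thmx}

Finally, Section~\ref{sec:lattice} contains the applications to the Bousfield lattice.

\begin{thmx}[Theorem~\ref{thm:dichotomy}]\label{thm:E}
For every spectrum $E$, either $S^0/p$ is $E$-local, or $E\wedge F$ is $MU$-acyclic for some nonzero finite spectrum $F$. In particular, Conjecture~\ref{conj:dichotomy} holds for all $MU$-modules. It holds for all spectra if and only if it holds for all $MU$-acyclic spectra.
\end{thmx}

Hovey and Palmieri \cite{HP} observed that their conjecture would make the Brown--Comenetz dual of the sphere minimal in the Bousfield lattice. We prove the corresponding statement for the Brown--Comenetz dual $IMU$ of $MU$.

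\begin{thmx}[Minimal Classes, Theorem~\ref{thm:minimal}]\label{thm:F}
The minimal Bousfield classes of nonzero $MU$-modules are $\bc{K(i)}$ for $0\leq i<\infty$, together with $\bc{IMU}$. The class of every nonzero $MU$-module lies above one of these.
\end{thmx}

\subsection{Open questions and further directions}

\subsubsection*{The remaining case of the conjecture}
Our results fall short of Conjecture~\ref{conj:dichotomy} in full. By Theorem~\ref{thm:E}, what remains is the following.

\begin{quest}
Suppose that $E\wedge MU\simeq0$, and that $E\wedge F\neq0$ for all nonzero finite spectra $F$. Is $S^0/p$ necessarily $E$-local?
\end{quest}

The norm of a negligible cohomotopy class gives a negligible map to a stunted lens space, which is an infinite complex. In Section~\ref{sec:division}, we use the complex orientation to split such a map into coefficients. We have no substitute for this over the sphere, except for the single coefficient used in Theorem~\ref{thm:B}.

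\subsubsection*{Other Thom spectra}
Cobordism theories between $S^0$ and $MU$ are natural test cases.

\begin{quest}
Does Conjecture~\ref{conj:dichotomy} hold for modules over $MSp$, or over Ravenel's spectra $X(k)$?
\end{quest}

\section{Preliminaries}\label{sec:prelim}

A \emph{localizing subcategory} is a full subcategory of spectra that is closed under shifts, cofibers, wedges, and retracts. It is then closed under homotopy colimits and under smashing with any spectrum.

By a \emph{localization functor} we mean an exact idempotent functor $L$, with its natural map $Z\to LZ$. The acyclic spectra form a localizing subcategory $\A$. A spectrum $Z$ is local if and only if $[X,Z]_*=0$ for all $X\in\A$. Every spectrum $X$ determines a localization functor with $\A=\Loc(X)$ \cite{BouBoolean}. This functor is compatible with smash products, so that $MU\to LMU$ is a map of $\mathbb{E}_\infty$-rings \cite[Section~2.2.1]{HA}.

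We write $\bc{E}\geq\bc{E'}$ if every $E$-acyclic spectrum is $E'$-acyclic. Cohomology groups of pointed spaces are reduced from now on.

\begin{defn}
Fix a localization functor $L$ with acyclic spectra $\A$. A map $W\to Z$ is \emph{negligible} if it factors through an object of $\A$. We write $\N^*(W)\subset MU^*(W)$ for the set of negligible classes.
\end{defn}

The fiber of $Z\to LZ$ is acyclic, and $LZ$ is local. Hence a map $W\to Z$ is negligible if and only if $W\to Z\to LZ$ is null. Negligible maps are closed under sums, under composition with arbitrary maps, and under smashing with arbitrary spectra. In particular,
\[\N^*(W)=\ker\bigl(MU^*(W)\to (LMU)^*(W)\bigr)\]
is an $MU_*$-submodule that is preserved by all stable operations.

\begin{lem}\label{lem:unit}
Let $B$ be a spectrum with a unital multiplication. If the unit $S^0\to B$ is negligible, then $B\in\A$.
\end{lem}

\begin{proof}
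Suppose that the unit factors through $X\in\A$. Then the identity of $B$ factors as $B\to B\wedge X\to B\wedge B\to B$, so $B$ is a retract of $B\wedge X$.
\end{proof}

Recall that $MU$ is a wedge of even suspensions of $BP$. We regard the Hazewinkel generators $v_i$ as elements of $MU_*$, and put $v_0=p$ and $I_n=(v_0,\ldots,v_{n-1})$. The spectrum $P(n)$ is an $MU$-module with a unital multiplication \cite{Str}. For $n\geq1$, its homotopy is $\F_p[v_n,v_{n+1},\ldots]$.

We will use the following results.

\begin{thm}[{\cite{Rav84,Rav92}}]\label{thm:ravenel}
Let $n\geq1$.
\begin{enumerate}
\item $\bc{v_n^{-1}MU}=\bc{K(0)\vee\cdots\vee K(n)}$.
\item $\bc{MU}=\bc{K(0)\vee\cdots\vee K(n-1)\vee P(n)}$.
\item The $E(n-1)$-localization $L_{n-1}$ is smashing. The fiber of $BP\to L_{n-1}BP$ is $\Sigma^{-n}BP/(p^\infty,\ldots,v_{n-1}^\infty)$, which belongs to $\Loc(P(n))$.
\end{enumerate}
\end{thm}

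\begin{thm}[Landweber {\cite{Lan}}]\label{thm:landweber}\hfill
\begin{enumerate}
\item If $W$ is a finite spectrum, then $MU^*(W)=MU_{-*}(DW)$ has a finite filtration by $MU_*MU$-subcomodules whose quotients are shifts of $MU_*/I_l$, for various $l\geq0$.
\item Let $E$ be a Lubin--Tate theory with a complex orientation $MU\to E$. Then $E_*\otimes_{MU_*}(-)$ is exact on comodules, and $E_*\otimes_{MU_*}MU_*(Z)\cong E_*(Z)$ for all spectra $Z$.
\end{enumerate}
\end{thm}

\begin{thm}[Burklund--Schlank--Yuan {\cite{BSY}}]\label{thm:BSY}
Let $i\geq1$, and let $R$ be an $\mathbb{E}_\infty$-ring with $K(i)\wedge R\neq0$. Then there is an $\mathbb{E}_\infty$-ring map from $R$ to a Lubin--Tate theory of height $i$ over an algebraically closed field.
\end{thm}

The cited theorem is stated for nonzero $T(i)$-local rings. We apply it to $L_{T(i)}R$, which is nonzero because $L_{K(i)}R$ is nonzero.

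\section{The norm structure}\label{sec:norm}

For a spectrum $Z$, let $N_e^{C_p}Z$ be its Hill--Hopkins--Ravenel norm. This is a genuine $C_p$-spectrum whose underlying spectrum is $Z^{\wedge p}$ and whose geometric fixed points are naturally equivalent to $Z$ \cite{HHR}. Define
\[T(Z)=(N_e^{C_p}Z)^{C_p}.\]
This is a functor of $Z$, although it is not exact. The Tate diagram of $N_e^{C_p}Z$ is a natural map of cofiber sequences
\begin{equation}\label{eq:tate}
\begin{tikzcd}
(Z^{\wedge p})_{hC_p}\ar[r]\ar[d,equal]&T(Z)\ar[r,"\pi"]\ar[d]&Z\ar[d,"\Delta"]\\
(Z^{\wedge p})_{hC_p}\ar[r]&(Z^{\wedge p})^{hC_p}\ar[r]&(Z^{\wedge p})^{tC_p}.
\end{tikzcd}
\end{equation}

If $K$ is a pointed space, then $N_e^{C_p}\Sigma^\infty K\simeq\Sigma^\infty K^{\wedge p}$. The diagonal $K\to K^{\wedge p}$ is equivariant and identifies $K$ with the fixed points. It therefore induces a map
\begin{equation}\label{eq:section}
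d\colon\Sigma^\infty K\longrightarrow T(\Sigma^\infty K)\qquad\text{with}\qquad\pi\circ d\simeq\mathrm{id}.
\end{equation}

\begin{prop}\label{prop:normnegligible}
If $\A$ is a localizing subcategory and $X\in\A$, then $T(X)\in\A$. Hence $T$ takes negligible maps to negligible maps.
\end{prop}

\begin{proof}
The spectrum $X^{\wedge p}$ lies in $\A$, and so does the homotopy colimit $(X^{\wedge p})_{hC_p}$. The top row of \eqref{eq:tate} now shows that $T(X)\in\A$. If $f$ factors through $X$, then $T(f)$ factors through $T(X)$.
\end{proof}

Our first application illustrates the method.

\begin{thm}\label{thm:heightzero}
If $L$ is a localization functor with $LS^0\neq0$, then the unit of $\pi_0LS^0$ has infinite order.
\end{thm}

\begin{proof}
The tom Dieck splitting gives $T(S^0)\simeq S^0\vee\Sigma^\infty_+BC_p$, and $\pi_0T(S^0)$ is the $p$-localized Burnside ring of $C_p$. Let
\[\epsilon\colon T(S^0)\longrightarrow\Sigma^\infty_+BC_p\longrightarrow S^0\]
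be the projection followed by the collapse map. On $\pi_0$, it sends a finite $C_p$-set to its number of free orbits.

Let $a$ be a positive integer, viewed as a self-map of $S^0$. The class $T(a)\circ d$ is the norm of $a$, which is the $C_p$-set of functions $C_p\to\{1,\ldots,a\}$. Therefore
\[\epsilon\circ T(a)\circ d=\frac{a^p-a}{p}.\]
If $p^k$ is negligible and $k\geq1$, then Proposition~\ref{prop:normnegligible} shows that $p^{k-1}(p^{k(p-1)}-1)$ is negligible. The second factor is a unit, so $p^{k-1}$ is negligible. By induction the identity of $S^0$ is negligible, and then $LS^0\simeq0$.
\end{proof}

\section{Division in the Tate construction}\label{sec:division}

In this section, $L$ is any localization functor.

\begin{thm}\label{thm:generation}
For every finite pointed CW complex $K$, the $MU_*$-module $\N^{\mathrm{even}}(K)$ is generated by the groups $\N^{2n}(K)$ with $n\geq0$.
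\end{thm}

We first describe the Tate construction of $MU$ with the trivial action. Let $\Lambda=F(\mathbb{CP}^\infty_+,MU)$, so that $\pi_*\Lambda=MU_*[\![x]\!]$ with $x\in\pi_{-2}\Lambda$. Write the $p$-series as
\[[p](x)=\sum_{i\geq0}a_ix^{i+1},\qquad a_0=p,\quad a_i\in MU_{2i}.\]
The Gysin sequence for $BC_p\to\mathbb{CP}^\infty$ gives equivalences of $\Lambda$-modules
\begin{align*}
MU^{hC_p}&\simeq\cofib\bigl([p](x)\colon\Sigma^{-2}\Lambda\to\Lambda\bigr),\\
MU^{tC_p}\simeq x^{-1}MU^{hC_p}&\simeq\cofib\bigl([p](x)\colon\Sigma^{-2}x^{-1}\Lambda\to x^{-1}\Lambda\bigr).
\end{align*}
Let $\Pi$ be the cofiber of $\Lambda\to x^{-1}\Lambda$. Taking cofibers in the other order gives a cofiber sequence
\begin{equation}\label{eq:polar}
\Sigma^{-2}\Pi\xrightarrow{\ [p](x)\ }\Pi\longrightarrow\cofib\bigl(MU^{hC_p}\to MU^{tC_p}\bigr).
\end{equation}

As an $MU$-module, $\Pi$ is free on the classes $x^{-j}$ with $j\geq1$. Let $\mathrm{pr}_j\colon\Pi\to\Sigma^{2j}MU$ be the projection onto the summand generated by $x^{-j}$. For a finite spectrum $W$, we have
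\[\Pi^*(W)=\bigoplus_{j\geq1}MU^*(W)\,x^{-j}.\]
On this group $[p](x)$ acts by multiplication, after which nonnegative powers of $x$ are discarded.

\begin{lem}\label{lem:operations}
Let $n<0$, and put $j_0=-n(p-1)$. There are maps
\[\mathrm{St}\colon\Sigma^{2n}MU\longrightarrow\Sigma^{2np}\Pi,\qquad\Psi\colon T(\Sigma^{2n}MU)\longrightarrow\Sigma^{2np-2}\Pi\]
with the following properties.
\begin{enumerate}
\item $[p](x)\circ\Psi\simeq\mathrm{St}\circ\pi$.
\item The self-map $\theta=\mathrm{pr}_{j_0}\circ\mathrm{St}$ of $\Sigma^{2n}MU$ is multiplication by a unit on $\pi_{2n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=1+\bar\rho$ be the complex regular representation of $C_p$. The $\mathbb{E}_\infty$-structure on $MU$ and the Thom isomorphism give a map of spectra with $C_p$-action
\begin{equation}\label{eq:mult}
(\Sigma^{2n}MU)^{\wedge p}\simeq S^{n\rho}\wedge MU^{\wedge p}\longrightarrow S^{n\rho}\wedge MU\simeq\Sigma^{2np}MU.
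\end{equation}
Here $C_p$ acts trivially on the final term. Applying $(-)^{tC_p}$ and precomposing with the map $\Delta$ of \eqref{eq:tate}, we obtain
\[\varphi\colon\Sigma^{2n}MU\longrightarrow\Sigma^{2np}MU^{tC_p}.\]

The obstruction to lifting $\varphi$ to $\Sigma^{2np}x^{-1}\Lambda$ lies in $[\Sigma^{2n}MU,\Sigma^{2np-1}x^{-1}\Lambda]$. This group is zero, since $x^{-1}\Lambda$ is an $MU$-module with even homotopy and $MU\wedge MU$ is free on even generators. Choose a lift $\widetilde\varphi$, and let $\mathrm{St}$ be its composite with $x^{-1}\Lambda\to\Pi$.

By the right-hand square of \eqref{eq:tate} and the equivariance of \eqref{eq:mult}, the map $\varphi\circ\pi$ lifts to $\Sigma^{2np}MU^{hC_p}$. Hence $\mathrm{St}\circ\pi$ becomes null in the last term of \eqref{eq:polar}, suspended $2np$ times. It therefore lifts through $[p](x)$. Any such lift $\Psi$ satisfies (1).

For (2), restrict $\varphi$ to the bottom cell. We have $N_e^{C_p}S^{2n}=S^{n\rho}$. For this spectrum, $\Delta$ is the $n$th power of the Euler class $a_{\bar\rho}\colon S^0\to S^{\bar\rho}$, which is invertible in the Tate construction. Under the Thom isomorphism, $a_{\bar\rho}$ corresponds to
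\[e=\prod_{i=1}^{p-1}[i](x)=(p-1)!\,x^{p-1}+\text{higher powers of }x.\]
Thus, on the bottom cell, $\widetilde\varphi$ is $e^n+[p](x)f(x)$ for some Laurent series $f$ over $MU_*$.

The coefficient of $x^{-j_0}=x^{n(p-1)}$ in this series lies in $\pi_0MU=\Z_{(p)}$. The first summand contributes $((p-1)!)^n$. The second contributes an element of degree zero in the ideal $(a_0,a_1,\ldots)$, which is a multiple of $p$. The coefficient is therefore a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $n<0$, and let $y\in\N^{2n}(K)$. Consider the composite
\[\Psi(y)\colon\ \Sigma^\infty K\xrightarrow{\ d\ }T(\Sigma^\infty K)\xrightarrow{\ T(y)\ }T(\Sigma^{2n}MU)\xrightarrow{\ \Psi\ }\Sigma^{2np-2}\Pi.\]
It is negligible by Proposition~\ref{prop:normnegligible}. Since $K$ is finite, it is a finite sum
\[\Psi(y)=\sum_{j\geq1}y_jx^{-j},\qquad y_j=\mathrm{pr}_j\circ\Psi(y)\in\N^{2np-2+2j}(K).\]

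Naturality of $\pi$, together with \eqref{eq:section}, gives $\pi\circ T(y)\circ d=y$. By Lemma~\ref{lem:operations}(1), it follows that $[p](x)\Psi(y)=\mathrm{St}(y)$. Comparing the coefficients of $x^{-j_0}$, we find
\begin{equation}\label{eq:first}
\theta(y)=\sum_{i\geq0}a_i\,y_{j_0+i+1},\qquad y_{j_0+i+1}\in\N^{2n+2i}(K).
\end{equation}

On the other hand, $\theta$ is a stable operation of degree zero. In terms of the Landweber--Novikov operations, it has the form $\sum_\alpha c_\alpha s_\alpha$ with $c_\alpha\in MU_{2|\alpha|}$. The coefficient $c_0$ of the identity operation is a unit by Lemma~\ref{lem:operations}(2). Thus
\begin{equation}\label{eq:second}
\theta(y)=c_0y+\sum_{|\alpha|>0}c_\alpha s_\alpha(y),\qquad s_\alpha(y)\in\N^{2n+2|\alpha|}(K).
\end{equation}
This sum is finite because $K$ is finite.

Equations \eqref{eq:first} and \eqref{eq:second} show that
\[\N^{2n}(K)=p\,\N^{2n}(K)+\sum_{i>0}MU_{2i}\cdot\N^{2n+2i}(K).\]
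The $\Z_{(p)}$-module $\N^{2n}(K)$ is a submodule of $MU^{2n}(K)$, so it is finitely generated. By Nakayama's lemma, the first summand on the right can be omitted. The theorem follows by downward induction on $n$, starting from $n=-1$.
\end{proof}

\begin{rem}
The theorem fails for kernels of general $\mathbb{E}_\infty$-maps out of $MU$. For example, take $K=S^0$ and the Thom map $MU\to H\Z_{(p)}$. The kernel is nonzero and lies entirely in negative cohomological degrees. The hypothesis that $L$ is a localization is used to show that the classes $y_j$ lie in the kernel.
\end{rem}

\section{Vanishing of Morava $K$-theories}\label{sec:vanishing}

In this section and the next, $X$ is a spectrum with $[X,MU/p]_*\neq0$. We let $L$ be the localization functor with $\A=\Loc(X)$, and put $R=LMU$.

\begin{thm}\label{thm:vanishing}
There is an integer $m\geq1$ such that $K(i)\wedge R\simeq0$ for all $i\geq m$.
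\end{thm}

We need two lemmas.

\begin{lem}\label{lem:finite}
There is a finite spectrum $W$ with $\N^*(W)\neq0$.
\end{lem}

\begin{proof}
After shifting $X$, we may choose a nonzero map $X\to MU/p$. The homotopy groups of $MU/p$ are finite, so $MU/p$ is the Brown--Comenetz dual of $Y=I(MU/p)$. For every spectrum $Z$, this gives
\[[Z,MU/p]=\mathrm{Hom}\bigl(Y_0(Z),\Q/\Z_{(p)}\bigr).\]
Each element of $Y_0(X)$ comes from a finite spectrum mapping to $X$. Hence there is a finite spectrum $W'$ and a nonzero composite $W'\to X\to MU/p$. Its adjoint
\[W'\wedge D(S^0/p)\longrightarrow X\wedge D(S^0/p)\longrightarrow MU\]
is nonzero and negligible.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $W$ be a finite spectrum with $\N^*(W)\neq0$. Then there is a class $y\in\N^*(W)$ such that $MU_*y$ is a subcomodule of $MU^*(W)$ isomorphic to a shift of $MU_*/I_l$, for some $l\geq0$.
\end{lem}

\begin{proof}
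The submodule $\N^*(W)$ is closed under the Landweber--Novikov operations, so it is a subcomodule. Choose a filtration $0=M_0\subset M_1\subset\cdots$ of $MU^*(W)$ as in Theorem~\ref{thm:landweber}(1). Let $t$ be the least index with $\N^*(W)\cap M_t\neq0$. This intersection embeds in $M_t/M_{t-1}$, which is a shift of $MU_*/I_l$.

Let $y$ be a nonzero element of the intersection with the largest possible cohomological degree. The operations $s_\alpha$ with $|\alpha|>0$ raise cohomological degree, so they annihilate $y$. Thus $y$ is primitive, and $MU_*y$ is a subcomodule. Since $MU_*/I_l$ is a domain, the annihilator of $y$ is $I_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Choose $W$, $y$, and $l$ as in Lemmas~\ref{lem:finite} and~\ref{lem:cyclic}, and put $m=\max(l,1)$. Suppose that $K(i)\wedge R\neq0$ for some $i\geq m$. Theorem~\ref{thm:BSY} provides ring maps
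\[MU\longrightarrow R\longrightarrow E,\]
where $E$ is a Lubin--Tate theory of height $i$. The class $y$ maps to zero in $R^*(W)$, and therefore in $E^*(W)$.

By Theorem~\ref{thm:landweber}(2), however, the map
\[E_*\otimes_{MU_*}MU_*y\longrightarrow E_*\otimes_{MU_*}MU^*(W)\cong E^*(W)\]
is injective. Its source is generated by $1\otimes y$ and is a shift of $E_*/I_l$. This is nonzero because $l\leq i$. Hence $y$ has nonzero image in $E^*(W)$, a contradiction.
\end{proof}

\section{Killing the unit}\label{sec:unit}

We now combine Theorems~\ref{thm:generation} and~\ref{thm:vanishing}.

\begin{thm}\label{thm:main}
If $[X,MU/p]_*\neq0$, then $P(n)\in\Loc(X)$ for some $n\geq1$. For any localization functor, either $MU/p$ is local or some $P(n)$ is acyclic, and these alternatives exclude each other.
\end{thm}

Let $m$ be as in Theorem~\ref{thm:vanishing}. By Mitchell's theorem \cite{Mit}, there is a nonzero finite spectrum that is $K(i)$-acyclic for all $i<m$. It is a torsion spectrum because $m\geq1$. After suspending it and choosing a minimal cell structure, we obtain a finite pointed CW complex $K$ of even dimension $r$ such that
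\[K(i)_*(K)=0\quad\text{for }i<m,\qquad H^r(K;\F_p)\neq0.\]

\begin{lem}\label{lem:power}
For every $j\geq m$ and every $z\in MU^*(K)$, the class $v_j^kz$ is negligible for some $k\geq0$.
\end{lem}

\begin{proof}
Put $M=v_j^{-1}R\wedge DK$. This spectrum is $K(i)$-acyclic for $i<m$ by the choice of $K$. It is $K(i)$-acyclic for $m\leq i\leq j$ by Theorem~\ref{thm:vanishing}. Hence $v_j^{-1}MU\wedge M\simeq0$ by Theorem~\ref{thm:ravenel}(1). As $M$ is a $v_j^{-1}MU$-module, it follows that $M\simeq0$.

This says that $v_j^{-1}R^*(K)=0$. Therefore some power of $v_j$ annihilates the image of $z$ in $R^*(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j\geq m$ with $2p^j-2>r$. Since $K$ has dimension $r$, the Thom map $MU^r(K)\to H^r(K;\F_p)$ is surjective. Since the fiber of $P(j)\to H\F_p$ has no homotopy below degree $2p^j-2$, the map $P(j)_r(K)\to H_r(K;\F_p)$ is also surjective. We may therefore choose
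\[z\in MU^r(K),\qquad c\in P(j)_r(K),\qquad\text{with}\quad\langle z,c\rangle=1\in\pi_0P(j).\]
Here, for $y\in MU^q(K)$, the Kronecker pairing $\langle y,c\rangle\in\pi_{r-q}P(j)$ is the composite
\[S^r\xrightarrow{\ c\ }K\wedge P(j)\xrightarrow{\ y\wedge1\ }\Sigma^qMU\wedge P(j)\longrightarrow\Sigma^qP(j).\]
This pairing is $MU_*$-linear in $y$. It is a negligible map whenever $y$ is negligible.

By Lemma~\ref{lem:power}, the even-degree class $v_j^kz$ is negligible for some $k$. By Theorem~\ref{thm:generation}, we can write
\[v_j^kz=\sum_tb_ty_t,\qquad b_t\in MU_*,\quad y_t\in\N^{q_t}(K),\quad q_t\geq0.\]
Pairing with $c$ gives
\[v_j^k=\sum_tb_t\langle y_t,c\rangle\qquad\text{in }\pi_*P(j)=\F_p[v_j,v_{j+1},\ldots].\]
The left side is nonzero, so some $\langle y_t,c\rangle$ is nonzero. Its degree satisfies $r-q_t\leq r<2p^j-2$. The only nonzero homotopy group of $P(j)$ in this range is $\pi_0P(j)=\F_p$. Thus $\langle y_t,c\rangle$ is an invertible multiple of the unit of $P(j)$, and it is negligible. Lemma~\ref{lem:unit} shows that $P(j)\in\Loc(X)$.

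Now consider any localization functor. If $MU/p$ is not local, then there is an acyclic spectrum $X$ with $[X,MU/p]_*\neq0$. All objects of $\Loc(X)$ are acyclic, so some $P(n)$ is acyclic.

If $MU/p$ is local, then so is its retract $P(1)=BP/p$. For $n\geq1$, the spectrum $P(n)$ is built from finitely many shifts of $P(1)$, so it is local as well. A nonzero local spectrum is not acyclic.
\end{proof}

\section{Localizations of complex cobordism}\label{sec:classification}

Theorem~\ref{thm:main} reduces the classification of the localizations of $MU$ to a question at bounded height.

\begin{thm}\label{thm:classification}
Let $L$ be a localization functor, and let $\Omega=\{\,0\leq i<\infty: LK(i)\neq0\,\}$.
\begin{enumerate}
\item If $MU/p$ is local, then $LMU\simeq MU$ when $0\in\Omega$, and $LMU\simeq MU^\wedge_p$ when $0\notin\Omega$.
\item If $MU/p$ is not local, then $\Omega$ is finite, and $LM\simeq L_\Omega M$ for every $MU$-module $M$.
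\end{enumerate}
\end{thm}

We use the following result of Hovey and Strickland \cite[Theorem~6.14]{HSt}. Every localizing subcategory of the category of $E(n)$-local spectra has the form
\[\{Z: K(i)\wedge Z\simeq0\text{ for all }i\in J\}\]
for some subset $J\subset\{0,\ldots,n\}$.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $X\in\A$. The spectrum $K(i)\wedge X$ lies in $\A$ and is a wedge of shifts of $K(i)$. It must therefore vanish for $i\in\Omega$. It follows that every $L_\Omega$-local spectrum is $L$-local.

(1) The spectrum $MU^\wedge_p=\lim_kMU/p^k$ is local. If $0\notin\Omega$, then all rational spectra are acyclic. The fiber of $MU\to MU^\wedge_p$ is rational, so $LMU\simeq MU_p^\wedge$. If $0\in\Omega$, then all rational spectra are local by the first paragraph. In this case $MU$ is an extension of local spectra, so it is local.

(2) By Theorem~\ref{thm:main}, we have $P(n)\in\A$ for some $n\geq1$. For $i\geq n$, the spectrum $K(i)\wedge P(n)$ is nonzero. Hence $\Omega\subset\{0,\ldots,n-1\}$.

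Let $M$ be an $MU$-module. The spectrum $L_\Omega M$ is $L$-local, so it suffices to show that both of the maps
\[M\longrightarrow L_{n-1}M\longrightarrow L_\Omega M\]
have fibers in $\A$.

Let $C$ be the fiber of $S^0\to L_{n-1}S^0$. The first fiber is $C\wedge M$, which is a retract of $C\wedge MU\wedge M$. By Theorem~\ref{thm:ravenel}(3), $C\wedge MU$ belongs to $\Loc(P(n))\subset\A$. So the first fiber lies in $\A$.

The second fiber is $E(n-1)$-local, and it is $K(i)$-acyclic for all $i\in\Omega$. Because $L_{n-1}$ is smashing, the $E(n-1)$-local objects of $\A$ form a localizing subcategory of the $E(n-1)$-local category. For $i<n$, this subcategory contains $K(i)$ exactly when $i\notin\Omega$. It thus corresponds to $J=\Omega$ in the Hovey--Strickland classification, and so it contains the second fiber.
\end{proof}

\section{Applications to the Bousfield lattice}\label{sec:lattice}

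We now specialize to the homological localizations $L_E$.

\begin{thm}\label{thm:dichotomy}
For every spectrum $E$, either $S^0/p$ is $E$-local, or $MU\wedge E\wedge F\simeq0$ for some nonzero finite spectrum $F$. Conjecture~\ref{conj:dichotomy} holds for every $MU$-module. It holds for all spectra if and only if it holds for all $MU$-acyclic spectra.
\end{thm}

\begin{lem}\label{lem:sphere}
If $MU/p$ is $E$-local, then so is $S^0/p$.
\end{lem}

\begin{proof}
By convergence of the Adams--Novikov spectral sequence, $S^0/p$ is the totalization of the cosimplicial spectrum $MU^{\wedge(\bullet+1)}/p$. Each term is a wedge of suspensions $\Sigma^{d}MU/p$ with $d\geq0$, with finitely many summands for each $d$. Such a wedge is also the product of its summands. Local spectra are closed under products and homotopy limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $S^0/p$ is not $E$-local. By Lemma~\ref{lem:sphere} and Theorem~\ref{thm:main}, we have $E\wedge P(n)\simeq0$ for some $n\geq1$. Let $F$ be a finite spectrum of type $n$. Then $E\wedge F$ is acyclic for $P(n)$ and for $K(0),\ldots,K(n-1)$. By Theorem~\ref{thm:ravenel}(2), it is $MU$-acyclic.

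If $E$ is an $MU$-module, then $E\wedge F$ is a retract of $MU\wedge E\wedge F$. Hence $F$ is $E$-acyclic, which proves the conjecture for $E$.

Finally, let $E$ be a counterexample to the conjecture, and choose $F$ as above. We claim that the $MU$-acyclic spectrum $E\wedge F$ is also a counterexample. It has no nonzero finite acyclic, because the smash product of two nonzero finite spectra is nonzero. It has no nonzero finite local, because every $(E\wedge F)$-local spectrum is $E$-local.
\end{proof}

\begin{rem}
The same proof gives the conjecture for every spectrum $E$ in the thick tensor ideal generated by $MU$. Indeed, for such $E$, the vanishing of $MU\wedge E\wedge F$ implies that of $E\wedge F$. This covers all modules over $ko$ and over $tmf$, since each of these rings becomes complex orientable after smashing with a suitable finite complex of type zero \cite{Mat}.
\end{rem}

\begin{thm}\label{thm:minimal}
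Let $E$ be a nonzero $MU$-module. Then $\bc{E}\geq\bc{K(i)}$ for some $0\leq i<\infty$, or $\bc{E}\geq\bc{IMU}$. The classes $\bc{K(i)}$ and $\bc{IMU}$ are exactly the minimal classes of nonzero $MU$-modules.
\end{thm}

\begin{proof}
If $E\wedge K(i)\neq0$, then $\bc{E}\geq\bc{E\wedge K(i)}=\bc{K(i)}$. Suppose instead that $E\wedge K(i)\simeq0$ for all finite $i$. We have $E\wedge MU\neq0$, since $E$ is a retract of this spectrum. By Theorem~\ref{thm:ravenel}(2), it follows that $E\wedge P(n)\neq0$ for all $n\geq1$. Theorem~\ref{thm:main} shows that $MU/p$ is $E$-local, and hence so is $MU^\wedge_p\simeq I(IMU)$. For every $E$-acyclic spectrum $X$, we then have
\[I(IMU\wedge X)\simeq F(X,MU_p^\wedge)\simeq0.\]
Thus $IMU\wedge X\simeq0$, and so $\bc{E}\geq\bc{IMU}$.

Each $\bc{K(i)}$ is minimal because $K(i)$ is a field spectrum \cite{Rav84}. The $MU$-module $IMU$ is bounded above and has torsion homotopy groups, so it is $K(i)$-acyclic for all finite $i$. Any nonzero $MU$-module $E$ with $\bc{E}\leq\bc{IMU}$ is therefore $K(i)$-acyclic for all finite $i$. By the first paragraph, $\bc{E}=\bc{IMU}$. Hence $\bc{IMU}$ is minimal, and the first paragraph also shows that there are no other minimal classes.
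\end{proof}

\begin{example}\label{ex:strange}
Put $B_n=BP/(p^2,v_1^2,\ldots,v_n^2)$. Let $B$ be the colimit, with the appropriate shifts, of the maps
\[B_{n-1}\longrightarrow B_n\xrightarrow{\ v_n\ }\Sigma^{-|v_n|}B_n.\]
This $MU$-module is nonzero, because the unit of $B_0$ maps to $v_1v_2\cdots v_n\neq0$ in $\pi_*B_n$. It is $H\F_p$-acyclic, because each $v_n$ acts trivially on mod $p$ homology. It is $K(i)$-acyclic for every $i$, because $B_n$ is $K(i)$-acyclic for $n\geq i$.

So none of these field spectra detects $B$. Nevertheless, Theorem~\ref{thm:minimal} gives $\bc{B}\geq\bc{IMU}$. In particular, $MU/p$ and $S^0/p$ are $B$-local, and $L_BMU\simeq MU_p^\wedge$.
\end{example}

\end{document}
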